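\documentclass{scrartcl}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem*{mainthm}{Main Theorem}
\newtheorem{alphThm}{Theorem}
\renewcommand{\thealphThm}{\Alph{alphThm}}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{construction}[lemma]{Construction}
\newtheorem{example}[lemma]{Example}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand{\ul}{\underline}
\newcommand{\op}{\mathrm{op}}
\newcommand{\Cat}{\mathrm{Cat}}
\newcommand{\Catex}{\mathrm{Cat}^{\mathrm{ex}}}
\newcommand{\Catp}{\mathrm{Cat}^{\mathrm p}}
\newcommand{\uCatp}{\ul{\mathrm{Cat}}^{\mathrm p}}
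\newcommand{\uCath}{\ul{\mathrm{Cat}}^{\mathrm h}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\uSp}{\ul{\mathrm{Sp}}}
\newcommand{\Form}{\mathrm{Form}}
\newcommand{\KR}{\mathrm{KR}}
\newcommand{\bKR}{\mathbb{K}\mathrm{R}}
\newcommand{\GW}{\mathrm{GW}}
\newcommand{\K}{\mathrm{K}}
\newcommand{\Lth}{\mathrm{L}}
\newcommand{\one}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cK}{\mathcal K}
\newcommand{\cX}{\mathcal X}
\newcommand{\fs}{\mathfrak s}
\newcommand{\DD}{\mathbb D}
\DeclareMathOperator{\Co}{Co}
\DeclareMathOperator{\Fun}{Fun}
\DeclareMathOperator{\Map}{Map}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\coind}{coind}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Hyp}{Hyp}
\DeclareMathOperator{\Herm}{Herm}
\DeclareMathOperator{\Pn}{Pn}
\DeclareMathOperator{\cofib}{cofib}
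\newcommand{\introheader}[1]{\medskip\noindent\textbf{#1}}

\title{Multiplicative norms on Real algebraic K-theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that Real algebraic K-theory admits Hill--Hopkins--Ravenel norms. We first construct a normed structure on the $C_2$-category of Poincaré categories, in which the norm of a stable category $C$ is $C\otimes C^{\op}$ with the exchange duality. Our main technical result says that the norm of a localisation sequence is again one, up to a hyperbolic term. Combining this with distributivity, we show that Real K-theory, in both its additive and its Karoubi-localising form, is the initial lax normed invariant of its kind. Consequently, it is an endofunctor of $C_2$-$\mathbb E_\infty$-ring spectra, and the L-theory of such a ring is an $\mathbb E_\infty$-algebra over its K-theory.
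\end{abstract}

\tableofcontents

\section{Introduction}

Real algebraic K-theory goes back to Hesselholt--Madsen \cite{HM} and was developed for Poincaré categories by Calmès, Dotto, Harpaz, Hebestreit, Land, Moi, Nardin, Nikolaus and Steimle \cite{I,II}. It assembles three classical invariants into one genuine $C_2$-spectrum $\KR(C,Q)$. The underlying spectrum is $\K(C)$, the fixed points are the Grothendieck--Witt spectrum $\GW(C,Q)$, and the geometric fixed points are $\Lth(C,Q)$. It was recently shown in \cite{IV} and \cite{HSV} that $\KR$ is lax symmetric monoidal, so that it takes commutative inputs to $\mathbb E_\infty$-algebras in $C_2$-spectra.

The commutative rings of equivariant homotopy theory have more structure than this, namely the norms of \cite{HHR}. For $\KR$, a norm is a multiplicative map $N_e^{C_2}\K\to\KR$. On geometric fixed points it gives a ring map $\K\to\Lth$, which an $\mathbb E_\infty$-structure does not provide. The difference matters. To attach a Poincaré category, or Real topological Hochschild homology \cite{DMPR}, to a $C_2$-ring spectrum, one needs an action of the underlying ring on the geometric fixed points. Without it, $\KR$ cannot even be iterated.

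To our knowledge, the existence of this norm has been open. There are two obstacles. The expected formula $x\mapsto x\otimes\DD x$, where $\DD$ is the duality, is quadratic, so it does not act on K-theory by functoriality. Moreover, $C_2$ acts on stable categories by passing to opposites, which places the problem outside the existing work on norms in equivariant K-theory.

This paper has three goals:
\begin{enumerate}[label=(\alph*)]
\item to construct coherent norms on Poincaré categories,
\item to descend them to Real K-theory and characterise the result by a universal property, and
\item to show that the usual commutative inputs of the theory are normed.
\end{enumerate}
Our main result is the following.

\begin{mainthm}
Real algebraic K-theory is a lax normed functor from Poincaré categories to $C_2$-spectra, and it is initial among the additive such functors. It induces an endofunctor of the category of $C_2$-$\mathbb E_\infty$-ring spectra.
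\end{mainthm}

We now describe the steps of the proof. Throughout, ``category'' means $\infty$-category.

\introheader{Norms of Poincaré categories.}
Poincaré categories form the top level of a $C_2$-category $\uCatp$, whose bottom level consists of stable categories. A norm must therefore turn a stable category into a Poincaré category.

\begin{alphThm}[Precise version in Theorem \ref{thm:normed}]\label{thmA}
The $C_2$-category $\uCatp$ admits a normed structure. The norm $NC$ of a stable category $C$ is $C\otimes C^{\op}$, with duality $x\otimes y\mapsto y\otimes x$ and with the mapping spectrum functor of $C$ as its linear part.
\end{alphThm}

We obtain the coherences by presenting hermitian categories as a localisation of a category of forms, whose norms come from cartesian products.

\introheader{Cubes and distributivity.}
Our method is that of Hilman--Juran--Stewart \cite{HJS}. Norms are not additive, but they distribute over colimits. Whether they descend along a localisation can therefore be tested on generating relations, and the norm of one relation can be analysed by filtering a cube. For us the relations are localisation sequences of stable categories, and the cube is a square.

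\begin{alphThm}[Theorem \ref{thm:cube} and Corollary \ref{cor:linear}]\label{thmB}
Let $C'\to C\to C''$ be a Karoubi sequence of stable categories. Then $NC$ has a filtration by Poincaré--Karoubi sequences whose layers are $NC'$, a hyperbolic category, and $NC''$. The filtration is split if the sequence is. In particular, $C\mapsto\Lth(NC)$ is an additive invariant of stable categories.
\end{alphThm}

\introheader{The universal property.}
Real K-theory is the localisation of the unit for Day convolution on $C_2$-functors $\uCatp\to\uSp$. Theorem \ref{thmB} shows that this localisation is compatible with norms. We write $\bKR$ for the Karoubi-localising variant of $\KR$.

\begin{alphThm}[Theorem \ref{thm:KR}]\label{thmC}
The functor $\KR$ is the initial lax normed additive functor $\uCatp\to\uSp$, and $\bKR$ is the initial lax normed localising one.
\end{alphThm}

\introheader{Normed rings.}
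It remains to supply normed algebras in $\uCatp$.

\begin{alphThm}[Theorem \ref{thm:rings}]\label{thmD}
Let $(C,Q)$ be the Poincaré category of perfect modules over a $C_2$-$\mathbb E_\infty$-ring, or a rigid stable symmetric monoidal category with involution, equipped with its symmetric Poincaré structure. Then $\KR(C,Q)$ is a $C_2$-$\mathbb E_\infty$-ring. There is a natural $\mathbb E_\infty$-map $\K(C)\to\Lth(C,Q)$ which lifts the Tate-valued norm $\K(C)\to\K(C)^{tC_2}$ and is given on $\pi_0$ by $x\mapsto x\otimes\DD x$.
\end{alphThm}

\subsection*{Relation to other work}
The closest results are the lax symmetric monoidal structures on $\KR$ and $\bKR$ of \cite{IV}, and the multiplicative universal property of Heine--Spitzweck--Verdugo \cite{HSV}. Theorem \ref{thmC} adds norms to such statements. Our proof does not use them; see Remark \ref{rem:compare}. Obtaining a multiplicative structure on K-theory from a localised Day convolution unit is an idea of Blumberg--Gepner--Tabuada \cite{BGT}.

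From \cite{HJS} we take the method described above and the formal theory of normed categories. The cubical analysis originates in work of Hilman \cite{Hil}, and Hilman--Ramzi \cite{HR} constructed norms on equivariant localising motives and K-theory. These papers concern $G$-stable categories without duality. Theorem \ref{thmB} is a hermitian counterpart of their analysis of norms of Karoubi sequences. It is also a categorical analogue of the exactness of $X\mapsto(X\otimes X)^{tC_2}$, which underlies the Tate diagonal \cite[\S III.1]{NiSc}.

The description of pairings by right fibrations follows \cite[\S5.2.1]{HA} and \cite[\S7]{I}. Yang \cite{Yan} showed that a norm on a $C_2$-ring spectrum amounts to a coherent lift of the Tate-valued norm to the geometric fixed points, which explains the shape of Theorem \ref{thmD}. Shin \cite{Shi} studies norms on hermitian K-theory along finite étale maps, which are a different structure.

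\subsection*{Organisation of the paper}
Section \ref{sec:prelim} collects the results that we quote. In Section \ref{sec:norms} we construct the norms on Poincaré categories and filter the norm of a sequence, proving Theorems \ref{thmA} and \ref{thmB}. Section \ref{sec:KR} proves Theorem \ref{thmC}, and Section \ref{sec:rings} proves Theorem \ref{thmD}.

\subsection*{AI disclosure}
This paper was conceived and written by an AI system.

\section{Preliminaries}\label{sec:prelim}

\subsection{Recollections and conventions}
\begin{itemize}
\item We write $\Map$ for mapping animæ and $\hom$ for mapping spectra.
\item $\Catex$ is the category of small stable categories and exact functors. Its tensor product corepresents bi-exact functors; we do not idempotent complete. Mapping spectra between elementary tensors are tensor products of mapping spectra.
\item We identify $\Ind(C)$ with the exact functors $C^{\op}\to\Sp$. Thus $\Ind(C\otimes D)\simeq\Ind(C)\otimes\Ind(D)$ consists of the bi-exact functors on $C^{\op}\times D^{\op}$. An exact functor $f$ induces an adjunction $f_!\dashv f^*$ of colimit-preserving functors, compatibly with tensor products.
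\item When we form categories of functors out of $\Catex$ or $\Catp$, we pass to a universe in which these are small, and take spectra in that universe.
\end{itemize}

\subsection{Normed \texorpdfstring{$C_2$}{C2}-categories}
A \emph{$C_2$-category} $\ul\cC$ consists of a top level $\cC^{C_2}$, a bottom level $\cC^e$ with a $C_2$-action $\sigma$, and a functor $\res\colon\cC^{C_2}\to(\cC^e)^{hC_2}$. The adjoints of $\res\colon\cC^{C_2}\to\cC^e$ are written $\ind\dashv\res\dashv\coind$.

A \emph{normed category} is a product-preserving functor from the category of spans of finite $C_2$-sets to $\Cat$. Both of its levels are symmetric monoidal, and the map $C_2\to *$ gives a symmetric monoidal functor $N\colon\cC^e\to\cC^{C_2}$ with $\res Nx\simeq x\otimes\sigma x$. Lax normed functors and normed algebras are defined as in \cite[\S2.3]{HJS}. A \emph{normed ring}, or $C_2$-$\mathbb E_\infty$-ring, is a normed algebra in the $C_2$-category $\uSp$ of genuine spectra.

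\begin{construction}\label{con:co}
For a symmetric monoidal category $D$, let $\Co(D)$ be the normed category $S\mapsto D^S$, where the action on $S$ is forgotten. Its levels are $D$ and $D\times D$, and $\sigma$ exchanges the factors. This is functorial in lax symmetric monoidal functors. We use the same notation for the underlying $C_2$-category, which is defined for any category $D$.

For a normed category $\ul\cC$, the shear isomorphism identifies $\ul\cC(-\times C_2)$ with $\Co(\cC^e)$. The projections $S\times C_2\to S$ are natural in spans, and so define a normed functor
\[
\nu\colon\Co(\cC^e)\longrightarrow\ul\cC .
\]
It is $x\mapsto Nx$ on the top level and $(x,y)\mapsto x\otimes\sigma y$ on the bottom level.
\end{construction}

We shall use four general facts.
\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} \emph{Localisation} \cite[\S2.4]{HJS}, \cite[\S2.9]{NaSh}. Let $P\colon\ul\cC\to\ul\cD$ be a Bousfield localisation of $C_2$-categories, with $\ul\cC$ normed. If the $P$-equivalences are closed under $\otimes$ and $N$, then $\ul\cD$ and $P$ are normed in a unique way. The normed algebras in $\ul\cD$ are then the local normed algebras in $\ul\cC$, and the initial one is $P(\one)$.

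\item\label{N2} \emph{Comma categories} \cite[\S2.3, App.~A]{HJS}. The $C_2$-category $\ul\Cat$ of small $C_2$-categories is normed by indexed products, and its normed algebras are the normed categories. If $J\colon\ul\cD\to\ul\Cat$ is lax normed, then the pairs $(d,\cX\to J(d))$ form a normed category. Products and norms are formed on $d$ and on the arrow, which is then composed with the lax structure map of $J$. A normed algebra is a normed algebra $d$ together with a normed functor $\cX\to J(d)$.

\item\label{N3} \emph{Distributivity} \cite[Thm.~D, App.~B]{HJS}. The normed category $\uSp$ is distributive, and $\Sigma^\infty_+$ is normed. In any distributive normed category, $\otimes$ preserves colimits in each variable and $\ind(x)\otimes y\simeq\ind(x\otimes\res y)$. Moreover, $N$ preserves sifted colimits and the initial object, and
\[
N(x\sqcup y)\simeq Nx\sqcup\ind(x\otimes\sigma y)\sqcup Ny .
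\]

\item\label{N4} \emph{Day convolution} \cite[\S3, Thm.~3.2.6]{NaSh}. For a small normed category $\ul\cA$, the $C_2$-category $\ul\Fun(\ul\cA,\uSp)$ has a distributive normed structure whose normed algebras are the lax normed functors. Products and norms are parametrised left Kan extensions: $F\otimes F'$ is that of the external product along $\otimes$, and $NF$ is that of $\nu\circ\Co(F)$ along $\nu$.
\end{enumerate}

In the situation of \ref{N4}, put $y(a)=\Sigma^\infty_+\ul\Map(a,-)$. By the Yoneda lemma, $y(\one)$ is the unit and $F\mapsto F(a\otimes-)$ is right adjoint to $y(a)\otimes-$. For $a\in\cA^e$, the functor $\nu\circ\Co(y(a))$ is the suspension spectrum of the $C_2$-functor on $\Co(\cA^e)$ corepresented by $a$, because $\Sigma^\infty_+$ is normed. Hence, naturally in $a$,
\begin{equation}\label{eq:yoneda}
Ny(a)\simeq y(Na).
\end{equation}

\subsection{Poincaré categories}
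A quadratic functor $Q\colon C^{\op}\to\Sp$ has a symmetric bilinear part $B_Q$ and a linear part $\Lambda_Q\in\Ind(C)$, the latter being its first Goodwillie approximation. For a symmetric bi-exact functor $B$, the functor $TB(x)=B(x,x)^{tC_2}$ is exact. There is a natural equivalence
\begin{equation}\label{eq:tate}
Q(x)\simeq\Lambda_Q(x)\times_{TB_Q(x)}B_Q(x,x)^{hC_2},
\end{equation}
and this identifies the category of quadratic functors with that of triples $(\Lambda,B,\Lambda\to TB)$ \cite[Cor.~1.3.12]{I}. Restriction and left Kan extension along exact functors are computed on $\Lambda$ and $B$ \cite[\S1.4]{I}.

A \emph{hermitian category} is a pair $(C,Q)$, and a morphism is an exact functor $f$ with a map $Q\to f^*Q'$. A \emph{pairing} is a triple $(C,D,b)$ with $b\in\Ind(C\otimes D)$, and morphisms are defined similarly. Hermitian categories and pairings are the two levels of a $C_2$-category $\uCath$. Here $\sigma$ exchanges $C$ and $D$, and $\res(C,Q)=(C,C,B_Q)$.

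A pairing is \emph{perfect} if $b(x,y)\simeq\hom(x,\DD y)$ for an equivalence $\DD\colon D^{\op}\to C$. A morphism of perfect pairings is \emph{perfect} if it commutes with $\DD$ by the canonical comparison map. The perfect pairings form a category equivalent to $\Catex$, via $C\mapsto(C,C^{\op},\hom_C)$. A hermitian category or functor is \emph{Poincaré} if its restriction is perfect. This defines a $C_2$-subcategory $\uCatp\subset\uCath$ with levels $\Catp$ and $\Catex$.

The $C_2$-category $\uCatp$ is $C_2$-semiadditive \cite[\S\S7.2, 7.4]{I}. Both $\ind C$ and $\coind C$ are the hyperbolic category $\Hyp(C)$, which has underlying category $C\times C^{\op}$ and linear part zero. By \eqref{eq:tate}, a Poincaré functor is an equivalence if it is one on underlying categories and on linear parts.

\begin{definition}\label{def:seq}
A sequence $C'\xrightarrow{i}C\xrightarrow{p}C''$ in $\Catex$ with zero composite is \emph{Karoubi} if $i_!$ and $p^*$ are fully faithful and $i_!i^*\to\mathrm{id}\to p^*p_!$ is a cofibre sequence. It is \emph{split} if, in addition, $i$ is the inclusion of the kernel of $p$ and $p$ has both adjoints. In that case $i$ has both adjoints too.

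A sequence in $\Catp$ is Karoubi, respectively split, if its underlying sequence is, and the maps of linear parts $\Lambda'\to i^*\Lambda$ and $p_!\Lambda\to\Lambda''$ are equivalences.
\end{definition}

Identify $\Ind(C\otimes C^{\op})$ with the colimit-preserving endofunctors of $\Ind(C)$. The cofibre sequence of the definition then reads
\begin{equation}\label{eq:hom}
(i\otimes i^{\op})_!\hom_{C'}\longrightarrow\hom_C\longrightarrow(p\otimes p^{\op})^*\hom_{C''}.
\end{equation}
Applying $(i\otimes i^{\op})^*$ and $(p\otimes p^{\op})_!$ shows that the analogous conditions on bilinear parts hold automatically. So these are the Poincaré--Karoubi and split Poincaré--Verdier sequences of \cite[\S\S1.1--1.3]{II}. Both classes are preserved by $\sigma$, $\res$ and $\Hyp$.

From now on, $\fs$ denotes either of the two classes. A functor from $\Catex$ or $\Catp$ to a stable category is \emph{$\fs$-exact} if it is reduced and carries sequences in $\fs$ to fibre sequences. We say \emph{additive} for split sequences and \emph{localising} for Karoubi sequences. Such functors preserve finite products, since $C\to C\times D\to D$ is split.

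\subsection{Real K-theory}
Write $\Pn(C,Q)$ for the anima of Poincaré objects. By \cite[Cor.~4.2.2]{II}, $\GW$ is the initial additive functor $\Catp\to\Sp$ under $\Sigma^\infty_+\Pn$. The proof there is by explicit formulas, and applies equally to spectra in the larger universe. We define $\mathbb G\mathrm W$ to be the initial localising functor under $\Sigma^\infty_+\Pn$, which exists by Section \ref{sec:loc}. For Karoubi--Grothendieck--Witt theory, see \cite{IV}.

\begin{lemma}\label{lem:refine}
Taking fixed points on the top level, $F\mapsto F(-)^{C_2}$, is an equivalence from the $C_2$-functors $\uCatp\to\uSp$ preserving finite $C_2$-products to the functors $\Catp\to\Sp$ preserving finite products.
\end{lemma}

\begin{proof}
This is standard; compare \cite[\S7.4]{I}. The $C_2$-category $\uSp$ consists of the $C_2$-commutative monoids in coefficient systems of spectra. As $\uCatp$ is $C_2$-semiadditive, we may replace $\uSp$ by these coefficient systems \cite[\S\S5--6, App.~A]{Nar}. A $C_2$-functor into coefficient systems is a functor from the total category of $\uCatp$ to $\Sp$. It preserves finite $C_2$-products precisely when it preserves products on $\Catp$ and inverts the counits from $\coind C$ to $C$. Such a counit is terminal among the maps from the top level to $C$. The last condition therefore says that the functor is left Kan extended from $\Catp$.
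\end{proof}

Real K-theory $\KR$ is the $C_2$-functor corresponding to $\GW$. Its underlying spectrum is $\K$ and its geometric fixed points are $\Lth$ \cite[\S4.5]{II}. Likewise $\bKR$ corresponds to $\mathbb G\mathrm W$. We call a $C_2$-functor \emph{$\fs$-exact} if it preserves finite $C_2$-products and its fixed points are $\fs$-exact.

\section{Norms of Poincaré categories}\label{sec:norms}

The first three subsections prove the following theorem. The fourth studies the effect of the norm on sequences.

\begin{theorem}\label{thm:normed}
There is a normed structure on $\uCath$, restricting to one on $\uCatp$, with the following natural descriptions.
\begin{enumerate}[label=(\arabic*)]
\item The product of two pairings is $(C\otimes C',D\otimes D',b\otimes b')$.
\item The product $(C,Q)\otimes(C',Q')$ has underlying category $C\otimes C'$, linear part $\Lambda_Q\otimes\Lambda_{Q'}$ and bilinear part $B_Q\otimes B_{Q'}$. The unit corepresents $\Pn$ on $\Catp$.
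\item The norm $N(C,D,b)$ has underlying category $C\otimes D$, linear part $b$, and bilinear part
\[
(x\otimes y,\,x'\otimes y')\longmapsto b(x,y')\otimes b(x',y).
\]
\end{enumerate}
In particular, for $C\in\Catex$, the Poincaré category $NC$ is $C\otimes C^{\op}$ with linear part $\hom_C$ and duality $x\otimes y\mapsto y\otimes x$.
\end{theorem}

\subsection{Categories of forms}

\begin{construction}\label{con:form}
The forgetful functor $\Catex\to\Cat$ is lax symmetric monoidal, with structure maps $C\times D\to C\otimes D$. Construction \ref{con:co} thus gives a lax normed functor
\[
J\colon\Co(\Catex)\longrightarrow\Co(\Cat)\xrightarrow{\ \nu\ }\ul\Cat,
\]
with $J(C)=\Co(C)$ on the top level and $J(C,D)=C\times D$ on the bottom level. Let $\ul\Form$ be the normed comma category provided by \ref{N2}.

An object of $\Form^e$ is a triple $(C,D,X)$, where $X$ is a small category over $C\times D$. An object of $\Form^{C_2}$ is a pair $(C,\cX)$, where $\cX$ is a small $C_2$-category over $\Co(C)$. In particular, $\cX^{C_2}$ lies over $C$ and $\cX^e$ lies over $C\times C$.
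\end{construction}

For a small category $X$ over a stable category $C$, let $\langle X\rangle$ be the colimit of $X\to C\to\Ind(C)$. For every $G\in\Ind(C)$ we have
\begin{equation}\label{eq:bracket}
\Map(\langle X\rangle,G)\simeq\lim_{X^{\op}}\Omega^\infty G .
\end{equation}
A category over $C\times D$ is viewed as lying over $C\otimes D$. For $(C,\cX)\in\Form^{C_2}$ we put
\[
\Lambda_\cX=\langle\cX^{C_2}\rangle,\qquad B_\cX=\langle\cX^e\rangle .
\]
The $C_2$-action on $\cX^e$ makes $B_\cX$ symmetric.

\begin{lemma}\label{lem:formulas}
The invariants $\langle X\rangle$, $\Lambda_\cX$ and $B_\cX$ carry products in $\ul\Form$ to tensor products. If $b=\langle X\rangle$, then the norm of $(C,D,X)$ has $\Lambda\simeq b$, and its $B$ is given by the formula in Theorem \ref{thm:normed}(3). These equivalences are natural.
\end{lemma}

\begin{proof}
By \ref{N2}, the product of $(C,\cX)$ and $(C',\cX')$ is $(C\otimes C',\cX\times\cX')$, and similarly on the bottom level. The first claim follows because $\Ind(C)\times\Ind(C')\to\Ind(C\otimes C')$ preserves colimits in each variable.

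The norm of $(C,D,X)$ is $(C\otimes D,\Co(X))$. Its top level is the composite $X\to C\times D\to C\otimes D$, so $\Lambda\simeq b$. Its restriction is the product of $(C,D,X)$ with $\sigma(C,D,X)$. So its bottom level is $X\times X$, where a pair of objects over $(x,y)$ and $(x',y')$ lies over $(x\otimes y',x'\otimes y)$. The formula for $B$ now follows from the first claim.
\end{proof}

\subsection{The hermitian localisation}

Define a $C_2$-functor $\iota\colon\uCath\to\ul\Form$ as follows. A pairing $(C,D,b)$ is sent to the right fibration over $C\times D$ classified by $\Omega^\infty b$. A hermitian category $(C,Q)$ is sent to the $C_2$-category whose levels are the right fibrations classified by $\Omega^\infty Q$ and $\Omega^\infty B_Q$. Its restriction functor is induced by $Q(x)\to B_Q(x,x)^{hC_2}$.

\begin{proposition}\label{prop:herm}
The $C_2$-functor $\iota$ is fully faithful and has a left adjoint $\Herm$. On the bottom level, $\Herm(C,D,X)=(C,D,\langle X\rangle)$. On the top level, $\Herm(C,\cX)=(C,Q_\cX)$, where $Q_\cX$ has linear part $\Lambda_\cX$ and bilinear part $B_\cX$.
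\end{proposition}

\begin{proof}
The functor $\iota$ commutes with pullback along exact functors. To find its left adjoint, it is therefore enough to study morphisms lying over identity functors. On the bottom level the claim is then \eqref{eq:bracket}.

On the top level, let $Q$ be a quadratic functor on $C$, with parts $\Lambda$ and $B$. A $C_2$-functor $\cX\to\iota(C,Q)$ over $\Co(C)$ consists of a functor on top levels, an equivariant functor on bottom levels, and a compatibility. These form the pullback of
\[
\lim_{(\cX^{C_2})^{\op}}\Omega^\infty Q(x)\longrightarrow
\lim_{(\cX^{C_2})^{\op}}\Omega^\infty B(x,x)^{hC_2}\longleftarrow
\Big(\lim_{(\cX^e)^{\op}}\Omega^\infty B\Big)^{hC_2}.
\]
By \eqref{eq:tate}, we may replace the left-hand arrow by the one induced by $\Lambda\to TB$. These two functors are exact, so \eqref{eq:bracket} rewrites the pullback as
\begin{equation}\label{eq:maps}
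\Map(\Lambda_\cX,\Lambda)\times_{\Map(\Lambda_\cX,TB)}\Map(B_\cX,B)^{hC_2}.
\end{equation}
The map from the right-hand factor is natural in the symmetric functor $B$. By the Yoneda lemma it is induced by a map $\Lambda_\cX\to TB_\cX$. Let $Q_\cX$ be the quadratic functor classified by this map. Then \eqref{eq:maps} is $\Map(Q_\cX,Q)$, as required. The two left adjoints commute with restriction, since $B_{Q_\cX}=\langle\cX^e\rangle$.

It remains to see that the counit is an equivalence. By \eqref{eq:bracket}, this means that for all exact $G$ and bi-exact $b$, $b'$, the maps
\[
\Map(b,b')\to\Map(\Omega^\infty b,\Omega^\infty b'),\qquad
\Map(\Lambda_Q,G)\to\Map(\Omega^\infty Q,\Omega^\infty G)
\]
are equivalences. On a stable category, $\Omega^\infty$ identifies exact spectrum-valued functors with left exact anima-valued ones \cite[Cor.~1.4.2.23]{HA}. Applying this in each variable handles the first map.

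For the second, the first Goodwillie approximation is built from finite limits and sequential colimits, so it commutes with $\Omega^\infty$ \cite[\S6.1.1]{HA}. Thus $\Omega^\infty Q\to\Omega^\infty\Lambda_Q$ is the universal map to an excisive functor. This gives
\[
\Map(\Omega^\infty Q,\Omega^\infty G)\simeq\Map(\Omega^\infty\Lambda_Q,\Omega^\infty G)\simeq\Map(\Lambda_Q,G).\qedhere
\]
\end{proof}

\subsection{Perfect pairings}

\begin{proof}[Proof of Theorem \ref{thm:normed}]
By Proposition \ref{prop:herm}, a morphism in $\ul\Form$ is inverted by $\Herm$ precisely when it is an equivalence on the stable categories and on the invariants $\langle X\rangle$, respectively $\Lambda_\cX$ and $B_\cX$. By Lemma \ref{lem:formulas}, such morphisms are closed under products and norms. So \ref{N1} gives a normed structure on $\uCath$, and the same lemma gives the formulas.

If two pairings are perfect, with dualities $\DD$ and $\DD'$, then their product is perfect with duality $\DD\otimes\DD'$. Indeed, mapping spectra multiply on elementary tensors, and these generate. For the same reason, products of perfect morphisms are perfect. The unit pairing is perfect, and $\sigma$ preserves perfectness. Being Poincaré is a condition on the restriction, which commutes with products and satisfies $\res N(-)\simeq(-)\otimes\sigma(-)$. Hence $\uCatp$ is closed under all the operations.

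The unit of $\Form^{C_2}$ is the terminal $C_2$-category, placed over the sphere in the category of finite spectra. A map from it to $\iota(C,Q)$ is an object $x\in C$ with a point of $\Omega^\infty Q(x)$. The corresponding hermitian functor is Poincaré precisely when $x\to\DD x$ is an equivalence. So the unit corepresents $\Pn$ on $\Catp$.
\end{proof}

\begin{remark}\label{rem:compare}
The formulas in Theorem \ref{thm:normed}(2) are those of the tensor product of \cite[\S5.1]{I}. We neither use the coherence data constructed there nor compare them with ours.
\end{remark}

\begin{lemma}\label{lem:tensor}
For $E\in\Catp$, the $C_2$-functor $E\otimes-$ preserves finite $C_2$-products, split sequences and Karoubi sequences. For $E\in\Catex$, the same holds on the bottom level.
\end{lemma}

\begin{proof}
Underlying categories and linear parts multiply, so $E\otimes-$ preserves finite products. The comparison $E\otimes\Hyp(C)\to\Hyp(\res E\otimes C)$ is an equivalence on underlying categories, and both linear parts vanish. It is therefore an equivalence.

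The conditions defining Karoubi sequences are preserved by $\Ind(E)\otimes-$. For a split sequence, $E\otimes-$ also preserves the adjunctions. The cofibre sequence of Definition \ref{def:seq} then consists of endofunctors of $E\otimes C$, and it shows that the kernel of $E\otimes p$ is $E\otimes C'$.
\end{proof}

\subsection{Cubical analysis of the norm}

Fix a Karoubi sequence $C'\xrightarrow{i}C\xrightarrow{p}C''$ in $\Catex$. We filter $NC$ using the square of full subcategories
\[
\begin{array}{ccc}
C'\otimes C'^{\,\op}&\subset&C'\otimes C^{\op}\\
\cap&&\cap\\
C\otimes C'^{\,\op}&\subset&C\otimes C^{\op}.
\end{array}
\]
The duality of $NC$ reflects this square in its diagonal. In particular it preserves $C'\otimes C'^{\,\op}$.

Let $\ell\colon NC\to V$ be the Verdier quotient by this subcategory, with the left Kan extended quadratic functor. It is a Poincaré category, and it is the cofibre of $Ni$ in $\Catp$ \cite[\S1.1]{II}. As $N0=0$, the functor $Np$ factors as $\bar p\circ\ell$ for a Poincaré functor $\bar p\colon V\to NC''$. Let $M\subset V$ be the full stable subcategory generated by $\ell(C'\otimes C^{\op})$. By adjunction, its inclusion gives a Poincaré functor $\kappa\colon\Hyp(M)\to V$, with $\kappa(u,v)=u\oplus\DD v$.

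\begin{theorem}\label{thm:cube}
The sequences
\[
NC'\xrightarrow{Ni}NC\xrightarrow{\ \ell\ }V,\qquad\qquad
\Hyp(M)\xrightarrow{\ \kappa\ }V\xrightarrow{\ \bar p\ }NC''
\]
are Karoubi sequences in $\Catp$. If $C'\to C\to C''$ is split, then both are split.
\end{theorem}

\begin{proof}
Put $e=i_!i^*$ and $f=p^*p_!$, and let $e'$ and $f'$ be the corresponding endofunctors of $\Ind(C^{\op})$. Write $j=i\otimes i^{\op}$. Then $j_!$ is fully faithful and $j_!j^*\simeq e\otimes e'$, so that
\begin{equation}\label{eq:ell}
\ell^*\ell_!\simeq\cofib(e\otimes e'\to\mathrm{id}).
\end{equation}

\emph{The first sequence.} The map $\hom_{C'}\to j^*\hom_C$ is an equivalence because $i$ is fully faithful, and $\Lambda_V=\ell_!\hom_C$ by construction. So this sequence is Karoubi. In the split case $j$ has both adjoints. Its image is then closed under retracts, hence is the kernel of $\ell$, and $\ell$ has both adjoints.

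\emph{The two off-diagonal corners become orthogonal.} Let $u\in C'\otimes C^{\op}$ and $v\in C\otimes C'^{\,\op}$. Since $(1\otimes e')v\simeq v$, formula \eqref{eq:ell} gives $\ell^*\ell_!v\simeq(f\otimes1)v$. Therefore
\[
\hom_V(\ell u,\ell v)\simeq\hom(u,(f\otimes1)v)\simeq\hom((p\otimes1)u,(p\otimes1)v)=0 .
\]
Exchanging the two tensor factors gives $\hom_V(\ell v,\ell u)=0$. The objects $\ell v$ generate $\DD M$. Hence $\kappa$ is fully faithful, with image $M\oplus\DD M$, and clearly $\bar p\kappa=0$.

\emph{They generate the kernel of $\bar p_!$.} Both $\ell^*$ and $\ell^*\bar p^*\simeq p^*\otimes(p^{\op})^*$ are fully faithful, so $\bar p^*$ is too. Suppose that $\bar p_!z=0$ and put $w=\ell^*z$. Then $\ell_!w\simeq z$ and $(f\otimes f')w=0$. We obtain a cofibre sequence
\begin{equation}\label{eq:corners}
(e\otimes1)w\longrightarrow w\longrightarrow(f\otimes1)w\simeq(f\otimes e')w .
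\end{equation}
Its first term lies in $\Ind(C'\otimes C^{\op})$ and its last in $\Ind(C\otimes C'^{\,\op})$. Applying $\ell_!$ shows that $z$ is in the image of $\kappa_!$. Thus the second sequence is Karoubi on underlying categories.

\emph{Linear parts.} By \eqref{eq:ell} and \eqref{eq:hom},
\[
\ell^*\Lambda_V\simeq\cofib(j_!\hom_{C'}\to\hom_C)\simeq(p\otimes p^{\op})^*\hom_{C''}\simeq\ell^*\bar p^*\Lambda_{NC''}.
\]
This equivalence is induced by $\hom_C\to(p\otimes p^{\op})^*\hom_{C''}$, so it is $\ell^*$ of the structure map $\Lambda_V\to\bar p^*\Lambda_{NC''}$. That map is therefore an equivalence. It follows that $\bar p_!\Lambda_V\simeq\Lambda_{NC''}$ and that $\kappa^*\Lambda_V=0$. Since $\Hyp(M)$ has linear part zero, the second sequence is Karoubi in $\Catp$.

\emph{Splitting of the second sequence.} Suppose that the original sequence is split. Then $e$ and $f$ preserve $C$, while $e'$ and $f'$ preserve $C^{\op}$. Any object of the kernel of $\bar p$ is $\ell w$ for some $w\in C\otimes C^{\op}$ with $(f\otimes f')w=0$. For this $w$, the outer terms of \eqref{eq:corners} lie in $C'\otimes C^{\op}$ and $C\otimes C'^{\,\op}$. So $\ell w\in M\oplus\DD M$, and $\kappa$ is the inclusion of the kernel.

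Finally, $p\otimes p^{\op}$ has both adjoints. The image of its left adjoint $a$ is left orthogonal to the kernel of $\ell$, so $\ell a$ is left adjoint to $\bar p$. The dual argument gives a right adjoint.
\end{proof}

\begin{corollary}\label{cor:linear}
Let $F$ be an $\fs$-exact functor from $\Catp$ to a stable category, and suppose that $F\circ\Hyp=0$. Then $F\circ N$ is an $\fs$-exact functor on $\Catex$.
\end{corollary}

\begin{proof}
We have $F(N0)=0$. For a sequence in $\fs$, Theorem \ref{thm:cube} shows that $F(NC')\to F(NC)\to F(V)$ is a fibre sequence and that $F(\bar p)$ is an equivalence.
\end{proof}

L-theory is additive and vanishes on hyperbolic categories \cite[\S4.4]{II}, so this completes the proof of Theorem \ref{thmB}.

\section{Real K-theory as a normed unit}\label{sec:KR}

Our goal in this section is the following universal property.

\begin{theorem}\label{thm:KR}
The $C_2$-functor $\KR$ admits a lax normed structure with which it is initial among the lax normed additive functors $\uCatp\to\uSp$. The same holds for $\bKR$ among the localising ones. In particular, there is a unique map $\KR\to\bKR$ of lax normed functors.
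\end{theorem}

Equip $\ul\cE=\ul\Fun(\uCatp,\uSp)$ with Day convolution. Its levels are presentable and stable. We shall show that its localisation to the $\fs$-exact functors is normed.

\subsection{The localisation}\label{sec:loc}

For $C$ on the bottom level we have $\hom(y(C),F)\simeq F(C)$, and for $C$ on the top level we have $\hom(y(C),F)\simeq F(C)^{C_2}$. Hence the objects $y(C)$ generate $\cE^e$ as a localising subcategory. Similarly, $\cE^{C_2}$ is generated by the objects $y(C)$ for $C\in\Catp$ and $\ind y(C)$ for $C\in\Catex$.

Regard a sequence $s$ in $\fs$ as a square with a zero in one corner, and let $t(s)$ be the total cofibre of its image under $y$. For $C\in\Catex$, put
\[
h(C)=\cofib\big(\ind y(C)\to y(\Hyp C)\big),
\]
where the map corepresents the comparison $F(\Hyp C)^{C_2}\to(\res F)(C)$. Define localising subcategories as follows:
\begin{itemize}
\item $\cK^e\subset\cE^e$ is generated by $y(0)$ and the $t(s)$ for sequences $s$ in $\Catex$;
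\item $\cK^{C_2}\subset\cE^{C_2}$ is generated by $y(0)$, the $t(s)$ for sequences $s$ in $\Catp$, the $h(C)$, and $\ind(\cK^e)$.
\end{itemize}

\begin{lemma}\label{lem:ideal}
The $\fs$-exact functors are the image of a Bousfield localisation $P\colon\ul\cE\to\ul\cE_\fs$ of $C_2$-categories. Its kernels are $\cK^e$ and $\cK^{C_2}$, and both are tensor ideals.
\end{lemma}

\begin{proof}
The right orthogonal of $\cK^e$ consists of the $\fs$-exact functors, by definition. A $C_2$-functor $F$ is right orthogonal to $\cK^{C_2}$ precisely when $F(-)^{C_2}$ and $\res F$ are $\fs$-exact and $F(\Hyp C)^{C_2}\simeq(\res F)(C)$ for all $C$. Equivalences of $C_2$-spectra are detected on fixed points and underlying spectra, so such an $F$ preserves finite $C_2$-products. Conversely, if $F$ is $\fs$-exact, then so is $\res F\simeq F(\Hyp(-))^{C_2}$, and $F$ satisfies these conditions.

This gives localisations on both levels, and shows that $\res$ preserves local objects. We check that $\res(\cK^{C_2})\subset\cK^e$ on generators. We have $\res y(0)=y(0)$ and $\res t(s)=t(\res s)$. Next, $\res\ind X\simeq X\oplus\sigma X$, and $\cK^e$ is stable under $\sigma$. Finally, $\res h(C)$ is the cofibre of $y(C)\oplus y(C^{\op})\to y(C\times C^{\op})$, which is left orthogonal to every product-preserving functor. Hence the two localisations commute with $\res$.

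On either level, the right adjoint $F\mapsto F(E\otimes-)$ of $y(E)\otimes-$ preserves local objects, by Lemma \ref{lem:tensor}. So $y(E)\otimes-$ preserves the kernel. This shows that $\cK^e$ is an ideal. For the remaining generators of $\cE^{C_2}$ and for $X\in\cK^{C_2}$, we have
\[
\ind y(E)\otimes X\simeq\ind(y(E)\otimes\res X)\in\ind(\cK^e).
\]
So $\cK^{C_2}$ is an ideal as well.
\end{proof}

\subsection{Descent of norms}

\begin{proposition}\label{prop:descent}
The functor $N\colon\cE^e\to\cE^{C_2}$ preserves $P$-equivalences.
\end{proposition}

\begin{proof}
For $X\in\cE^{C_2}$, consider the isotropy separation sequence
\begin{equation}\label{eq:isotropy}
(\ind\res X)_{hC_2}\longrightarrow X\longrightarrow\widetilde EC_2\otimes X ,
\end{equation}
and put $\Phi(X)=P(\widetilde EC_2\otimes X)\in\cE^{C_2}_\fs$. The functor $\Phi$ preserves colimits. It kills induced objects, by the projection formula.

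If $\res X\in\cK^e$, then the first term of \eqref{eq:isotropy} lies in $\cK^{C_2}$, and so $P(X)\simeq\Phi(X)$. In particular $\Phi$ kills $\cK^{C_2}$.

We claim that $\Phi N$ preserves colimits and kills $\cK^e$. By \ref{N3}, $N$ preserves sifted colimits and zero, and it preserves binary sums up to an induced summand. So $\Phi N$ preserves sifted colimits and finite sums, and hence all colimits. It is therefore enough to evaluate it on the generators of $\cK^e$.

Regard $\Phi y$ as a functor from $\Catp$ to the opposite of $\cE_\fs^{C_2}$. It is $\fs$-exact, since $\Phi$ kills $y(0)$ and every $t(s)$. It vanishes on hyperbolic categories, since $\Phi$ kills $h(C)$ and $\ind y(C)$. By Corollary \ref{cor:linear}, the functor $\Phi yN$ is $\fs$-exact. By \eqref{eq:yoneda}, this functor is $\Phi Ny$. Thus $\Phi N$ kills $y(0)$ and every $t(s)$, which proves the claim.

Now let $\varphi$ be a $P$-equivalence in $\cE^e$ and let $X=\cofib(N\varphi)$. Then $\res X\simeq\cofib(\varphi\otimes\sigma\varphi)$ lies in $\cK^e$, by Lemma \ref{lem:ideal}. Using the claim, we find
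\[
P(X)\simeq\Phi(X)\simeq\cofib(\Phi N\varphi)\simeq\Phi N(\cofib\varphi)=0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:KR}]
By Lemma \ref{lem:ideal} and Proposition \ref{prop:descent}, the localisation $P$ satisfies the hypothesis of \ref{N1}. By \ref{N4}, the local normed algebras in $\ul\cE$ are the lax normed $\fs$-exact functors. The initial one is $Py(\one)$.

It remains to identify this object. Lemma \ref{lem:refine} identifies $\cE^{C_2}_\fs$ with the category of $\fs$-exact functors $G\colon\Catp\to\Sp$. Under this identification, $Py(\one)$ corepresents
\[
G\longmapsto\Omega^\infty G(\one)\simeq\Map(\Sigma^\infty_+\Pn,G),
\]
where we have used Theorem \ref{thm:normed}(2). So it is the initial $\fs$-exact functor under $\Sigma^\infty_+\Pn$. This is $\GW$ for split sequences and $\mathbb G\mathrm W$ for Karoubi sequences. The corresponding $C_2$-functors are $\KR$ and $\bKR$. The last assertion holds because localising functors are additive.
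\end{proof}

\section{Normed rings}\label{sec:rings}

We finish by constructing normed algebras in $\uCatp$ and describing the resulting norms.

\subsection{Normed Poincaré categories}

Let $\ul\cC$ be a normed category whose levels are stable, whose restriction functor is exact, and whose tensor product on $\cC^e$ is bi-exact. Let $C\subset\cC^e$ be a small full stable symmetric monoidal subcategory, stable under $\sigma$, in which every object is dualisable. For $x,y\in C$, put
\[
Q(x)=\hom_{\cC^{C_2}}(Nx,\one),\qquad b(x,y)=\hom_{\cC^e}(x\otimes\sigma y,\one).
\]
Restriction gives a natural map $Q(x)\to b(x,x)^{hC_2}$.

\begin{proposition}\label{prop:algebras}
Suppose that the fibre of $Q(x)\to b(x,x)^{hC_2}$ is exact in $x$. Then $(C,Q)$ is a Poincaré category with duality $\DD y=\sigma y^\vee$. It refines to a normed algebra in $\uCatp$, naturally in the pair $(\ul\cC,C)$.
\end{proposition}

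\begin{proof}
The functor $x\mapsto b(x,x)^{hC_2}$ is quadratic with bilinear part $b$ \cite[\S1.1]{I}. By hypothesis, $Q$ is therefore quadratic, the given map identifies $B_Q$ with $b$, and under this identification it is the canonical map $Q(x)\to B_Q(x,x)^{hC_2}$. The pairing $b$ is perfect with the stated duality.

Let $\ul\cC_{/\one}$ be the fibre, over the unit, of the target functor on the arrow category of $\ul\cC$. Form the pullback of normed categories
\[
\cX=\Co(C)\times_{\ul\cC}\ul\cC_{/\one}
\]
along $\nu$. Its top level consists of the objects $x$ with a map $Nx\to\one$. Its bottom level consists of the pairs $(x,y)$ with a map $x\otimes\sigma y\to\one$. Thus $(C,\cX)\simeq\iota(C,Q)$.

The commutative algebra $C$ in $\Catex$ defines a normed algebra in $\Co(\Catex)$, and $J$ carries it to the normed category $\Co(C)$. The projection $\cX\to\Co(C)$ is normed, so $(C,\cX)$ is a normed algebra in $\ul\Form$ by \ref{N2}. Applying the normed functor $\Herm$ makes $(C,Q)$ a normed algebra in $\uCath$.

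Its structure maps are Poincaré if their restrictions are perfect. Up to $\sigma$, these restrictions are the unit and the iterated multiplications of $(C,C,b)$. They are perfect because $\one\to\DD\one$ and $\DD x\otimes\DD y\to\DD(x\otimes y)$ are equivalences.

Every step is natural in levelwise exact normed functors that preserve the chosen subcategories. The induced maps are Poincaré because symmetric monoidal functors preserve duals.
\end{proof}

\begin{example}\label{ex:ring}
Let $A$ be a normed ring. Its modules form a normed category, with norm
\[
x\longmapsto Nx\otimes_{NA^e}A .
\]
This is obtained by applying the module construction at each finite $C_2$-set, as in the proof of \cite[Prop.~7.6(4)]{BH}, and it is functorial in $A$. Let $C$ be the category of perfect $A^e$-modules. Then
\[
Q(x)\simeq\hom_{NA^e}(Nx,A),
\]
which is the usual Poincaré structure attached to $A$ \cite[\S\S3.2--3.3]{I}. By isotropy separation, the fibre in Proposition \ref{prop:algebras} is $\hom_{NA^e}(\widetilde EC_2\otimes Nx,A)$. It is exact in $x$, because the geometric fixed points of $Nx$ are naturally $x$. We write $\KR(A)=\KR(C,Q)$.
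\end{example}

\begin{example}\label{ex:rigid}
Let $C$ be a small stable symmetric monoidal category with bi-exact tensor product, in which all objects are dualisable, equipped with a symmetric monoidal $C_2$-action. An example is the category of perfect complexes on a quasi-compact quasi-separated scheme with involution. The associated Borel normed category has levels $C^{hC_2}$ and $C$ \cite[\S2.4]{Hil}. Here $Q(x)\simeq b(x,x)^{hC_2}$ is the symmetric Poincaré structure, and the hypothesis of Proposition \ref{prop:algebras} holds trivially.
\end{example}

\subsection{The map from K-theory to L-theory}

\begin{theorem}\label{thm:rings}
Let $(C,Q)$ be as in Proposition \ref{prop:algebras}.
\begin{enumerate}[label=(\arabic*)]
\item The spectra $\KR(C,Q)$ and $\bKR(C,Q)$ are naturally normed rings. In particular, $A\mapsto\KR(A)$ is an endofunctor of the category of normed rings.
\item The norm $\K_0(C)\to\GW_0(C,Q)$ sends the class of an object $x$ to that of a Poincaré object with underlying object $x\otimes\DD x$. In Example \ref{ex:rigid}, for the trivial action, this is the endomorphism object of $x$ with the form $(u,v)\mapsto\operatorname{tr}(uv)$.
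\item There is a natural $\mathbb E_\infty$-map $\K(C)\to\Lth(C,Q)$, given on $\pi_0$ by the formula in (2). Its composite with $\Lth(C,Q)\to\K(C)^{tC_2}$ is the Tate-valued norm
\[
\K(C)\longrightarrow(\K(C)\otimes\K(C))^{tC_2}\longrightarrow\K(C)^{tC_2}.
\]
\end{enumerate}
\end{theorem}

\begin{proof}
Lax normed functors preserve normed algebras. So (1) follows from Theorem \ref{thm:KR}, Proposition \ref{prop:algebras} and Example \ref{ex:ring}.

For (2), view $x$ as a morphism $\one\to C$ in $\Catex$, so that $[x]$ is the image of $1\in\K_0(\one)$. The lax normed structure is natural, and the norm of $1$ is $1$. Hence the norm of $[x]$ is the class of the Poincaré object classified by
\[
\one\simeq N\one\xrightarrow{Nx}NC\longrightarrow(C,Q).
\]
In the notation of Proposition \ref{prop:algebras}, the morphism $x$ corresponds to the object of $\cX^e$ given by $x$, $\DD x$ and the evaluation map. The composite above is its norm in $\cX$, which lies over $x\otimes\DD x$. Its bilinear form is the product of the evaluation with its conjugate. For the trivial action, this form pairs the $x$ of each argument with the $x^\vee$ of the other, so it is the trace of the composite.

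For (3), the norm map $N\K(C)\to\KR(C,Q)$ of a normed ring is a map of $\mathbb E_\infty$-algebras. Taking geometric fixed points gives the required map, since this is a symmetric monoidal operation and $\Phi^{C_2}N\simeq\mathrm{id}$. The description on $\pi_0$ follows from (2). The transformation $\Phi^{C_2}\to(-)^{tC_2}$ is the Tate diagonal on $N\K(C)$ \cite[\S III.1]{NiSc}, and the norm map is the multiplication on underlying spectra. Naturality of this transformation gives the last claim.
\end{proof}

Theorems \ref{thm:KR} and \ref{thm:rings} together prove the Main Theorem. We close with a consequence whose statement involves no norms.

\begin{corollary}
For $(C,Q)$ as in Proposition \ref{prop:algebras}, the spectra $\GW(C,Q)$ and $\K(C)$ have the same Bousfield class. Any homology theory that vanishes on them also vanishes on $\Lth(C,Q)$.
\end{corollary}

\begin{proof}
Let $E$ be a spectrum. Modules over an $E$-acyclic ring are $E$-acyclic. If $\GW$ is $E$-acyclic, then so is the $\GW$-algebra $\K$. If $\K$ is $E$-acyclic, then so is $\Lth$, by Theorem \ref{thm:rings}(3). The cofibre sequence $\K_{hC_2}\to\GW\to\Lth$ then shows that $\GW$ is $E$-acyclic.
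\end{proof}

\end{document}
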